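\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Cat}{\operatorname{Cat}}
\newcommand{\C}{\mathbb C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}

\title{Hankel Pfaffians of the Gessel--Xin sequences\\ and Selberg integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a cubic transformation which turns Hankel Pfaffians of
sequences related to ternary trees into Selberg-type integrals whose
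exponents grow with the size of the Pfaffian. It yields two
one-parameter evaluations by Jacobi polynomials and eight product
formulas. This settles the five conjectures of Ishikawa and Zeng on the
Gessel--Xin sequences. The first four are true, among them a 2013
conjecture of Ishikawa, Tagawa and Zeng. The fifth is false, and its
right-hand side is a Hankel determinant. We also show that, for every
shift of every sequence with generating function in the same cubic
field, the Hankel Pfaffian is an explicit product times a P-recursive
sequence.
\end{abstract}

\tableofcontents

\section{Introduction}
A Hankel Pfaffian of moments is a multiple integral containing the
fourth power of the Vandermonde product. For a sequence
$c=(c_k)_{k\ge0}$ and integers $n\ge1$, $r\ge0$, write
\[
 P_n(c;r)=\Pf\bigl((j-i)\,c_{i+j+r-3}\bigr)_{1\le i,j\le 2n}.
\]
If $\mu_k=\int t^kw(t)\,dt$, then de Bruijn's formula \cite{Bru},
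which is the case $l=2$ of \cite[(1.1)]{IZ}, gives
\begin{equation}\label{eq:Bruijn}
 P_n(\mu;0)=\frac1{n!}\int\prod_{i<j}(t_j-t_i)^4\prod_{i=1}^nw(t_i)\,dt_i .
\end{equation}
For a Jacobi weight the integral is Selberg's \cite{Se}. For
$\sigma,\tau>0$ it reads
\begin{equation}\label{eq:Selberg}
 \frac1{n!}\int_{[0,1]^n}\prod_{i<j}(t_j-t_i)^4
 \prod_{i=1}^nt_i^{\sigma-1}(1-t_i)^{\tau-1}dt_i
 =\prod_{k=0}^{n-1}
 \frac{\Gamma(\sigma+2k)\Gamma(\tau+2k)(2k+1)!}{\Gamma(\sigma+\tau+2n+2k-2)} .
\end{equation}
By Aomoto's theorem \cite{Ao}, inserting the $k$th elementary symmetric
polynomial in $t_1,\dots,t_n$ multiplies \eqref{eq:Selberg} by
\begin{equation}\label{eq:Aomoto}
 \binom nk\prod_{j=1}^k\frac{\sigma+2n-2j}{\sigma+\tau+4n-2j-2}.
\end{equation}

The master theorem of Ishikawa and Zeng \cite[Theorem~4.1]{IZ} uses
these integrals to evaluate Hankel Pfaffians and hyperpfaffians of
Narayana polynomials. Its Pfaffian cases contain identities proved
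earlier by Ishikawa and Koutschan \cite{IK}. All the generating
functions in that theorem are quadratic. The purpose of the present
paper is to carry the Pfaffian evaluations over to the cubic series
\[
 g(z)=\sum_{k\ge0}\frac1{3k+1}\binom{3k+1}{k}z^k,\qquad g=1+zg^3,
\]
which counts ternary trees. Its Hankel determinants were evaluated by
Tamm \cite{Ta}; see also \cite{ERR1}. Gessel and Xin
\cite[Section~3]{GX} found five sequences $a^{(1)},\dots,a^{(5)}$ to
which Tamm's method applies. Their generating functions are, in order,
\begin{equation}\label{eq:five}
 g,\qquad g^2,\qquad g+g^2,\qquad 3g-g^2,\qquad 3g+2g^2 .
\end{equation}
Ishikawa, Tagawa and Zeng \cite[Conjecture~6.3]{ITZ} conjectured that
\begin{equation}\label{eq:ITZ}
 \Pf\bigl((j-i)a^{(1)}_{i+j-1}\bigr)_{1\le i,j\le2n}
 =2^{-n}\prod_{k=0}^{n-1}
 \frac{(12k+6)!\,(4k+1)!\,(3k+2)!}{(8k+2)!\,(8k+5)!\,(3k+1)!}.
\end{equation}
Product formulas for the other four sequences were proposed in
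\cite[Conjecture~8.1]{IZ}, and all five are listed as open in the
October 2026 version of that paper. Shen, Li and Yu \cite{SLY}, who
treat classical weights by skew orthogonal polynomials, mention these
conjectures but do not settle them.

The weights behind \eqref{eq:five} are not Jacobi weights, so
\eqref{eq:Selberg} does not apply directly. We show that a change of
basis, depending on $n$, converts the Hankel matrix into the Hankel
matrix of a Jacobi weight with at most one extra linear factor
(Theorem~\ref{th:cubic}). For example, with $\Cat(k)$ the Catalan
numbers,
\[
 \Delta_{2n}\Pf\bigl((j-i)a^{(1)}_{i+j-1}\bigr)_{1\le i,j\le2n}
 =\Pf\bigl((j-i)\Cat(i+j+4n)\bigr)_{1\le i,j\le2n},
\]
where $\Delta_{2n}$ is an explicit product. The new basis consists of
traces from the cubic function field. A rational parametrization of the
cubic was already used for determinants in \cite[Section~4]{GX}.

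Our master theorem (Theorem~\ref{th:master}) then evaluates the
Pfaffian in \eqref{eq:ITZ} with $a^{(1)}$ replaced by an arbitrary
linear combination of the five sequences. It implies \eqref{eq:ITZ},
the next three conjectures of \cite{IZ}, and four further product
formulas. The fifth conjecture is false (Proposition~\ref{prop:fifth}).
For arbitrary shifts, and for arbitrary rational functions of $g$, we
prove that the Hankel Pfaffian divided by the product in \eqref{eq:ITZ}
satisfies a linear recurrence with polynomial coefficients
(Theorem~\ref{th:shift}). This is in the spirit of the almost product
evaluations of determinants in \cite{ERR2}.

Section~\ref{sec:cubic} proves the transformation, and
Section~\ref{sec:GX} applies it to the Gessel--Xin sequences.
Section~\ref{sec:shift} deals with arbitrary shifts.
Section~\ref{sec:open} lists what remains open.

\section{A cubic transformation for Hankel Pfaffians}\label{sec:cubic}
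In this section we reduce four families of Hankel Pfaffians to
Selberg-type integrals. Define an operator $L$ on sequences by
\[
 (Lc)_k=27c_k-4c_{k+1}.
\]
Fix $r\in\{1,2\}$ and $\eta\in\{0,1\}$, and put $d=r+\eta$ and
\begin{equation}\label{eq:Delta}
 \Delta_N=\prod_{i=0}^{N-1}
 \frac{i!\,(N+i+d-1)!\,(4N+2i+2d-1)!}
      {(2i+1)!\,(3i+r)!\,(3N+3i+2r+3\eta-1)!}.
\end{equation}

\begin{theorem}\label{th:cubic}
Let $c=\alpha a^{(1)}+\beta a^{(2)}$ with $\alpha,\beta\in\C$, where
$\alpha=0$ if $r=1$. Put $\ell(t)=\alpha-\beta+\beta t$ if $r=2$, and
$\ell(t)=\beta$ if $r=1$. Then
\begin{equation}\label{eq:cubic}
 \Delta_{2n}\,P_n(L^\eta c;r)=\frac1{(2\pi)^nn!}\int_{[0,4]^n}
 \prod_{i<j}(t_j-t_i)^4\prod_{i=1}^n
 \ell(t_i)\,t_i^{4n+d+\frac12}(4-t_i)^{\eta+\frac12}\,dt_i .
\end{equation}
\end{theorem}

\subsection{The cubic function field}
Let $x$ and $y$ be related by
\begin{equation}\label{eq:curve}
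 x=\frac{(y-1)^3}{y},\qquad\text{so that}\qquad
 \frac{dx}{dy}=\frac{(y-1)^2(2y+1)}{y^2},\qquad
 27-4x=\frac{(2y+1)^2(4-y)}{y}.
\end{equation}
The roots of $(y-1)^3=xy$ in $\C((x^{-1/2}))$ are
\[
 y_1=1-g(1/x)=-x^{-1}+\cdots,\qquad
 y_2=x^{1/2}+\cdots,\qquad y_3=-x^{1/2}+\cdots,
\]
and $x^{1/2}\mapsto-x^{1/2}$ exchanges $y_2$ and $y_3$. For $F\in\C(y)$
write $F_i=F(y_i)$ and
\[
 \Tr F=F_1+F_2+F_3\in\C(x).
\]
A prime denotes $d/dx$, and a dot denotes $d/dy$.

There are two finite branch points. At $x=0$, each $y_i-1$ has exact
order $x^{1/3}$. At $x=27/4$, one root tends to $4$, and for the other
two $2y_i+1$ has exact order $\epsilon=(27-4x)^{1/2}$. At every other
finite point the roots are holomorphic and differ from $1$ and $-1/2$.
All our estimates concern Puiseux series, so they may be
differentiated.

Coefficients $[x^j]$ and $[y^j]$ refer to expansions at infinity. If a
series $H\in\C((x^{-1/2}))$ is re-expanded in $y=y_2$, then
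\begin{equation}\label{eq:res}
 2\,[x^{-1}]H=[y^{-1}]H\dot x .
\end{equation}
Indeed, $x^{k/2}\dot x$ is a derivative for $k\ne-2$, and
$\dot x/x=2/y+\cdots$.

For $S\in\C(y)$, define an alternating form on $\C[x]$ by
\begin{equation}\label{eq:form}
 \langle p,q\rangle=[x^{-1}]\,S_1\,(pq'-p'q).
\end{equation}
With $\mu_k=[x^{-k-1}]S_1$ we have
$\langle x^i,x^j\rangle=(j-i)\mu_{i+j-1}$. Hence $P_n(\mu;0)$ is the
Pfaffian of this form in the basis $1,x,\dots,x^{2n-1}$. In the rest of
this section we take
\[
 S=x^{r-1}(27-4x)^\eta\bigl(\alpha(1-y)+\beta(1-y)^2\bigr),
\]
for which $\mu_k=(L^\eta c)_{k+r}$.

\subsection{A basis of traces}
Fix $N\ge1$, and put
\[
 m=N+d,\qquad \kappa(y)=\frac{y^m}{(y-1)^r(2y+1)^\eta}.
\]
If $F=\kappa f$ with $f\in\C[y]$ and $\deg f<N$, then at $x=\infty$
\begin{equation}\label{eq:growth}
 F_1=O(x^{-N-d}),\qquad F_2,\,F_3=O(x^{N-1/2}).
\end{equation}

\begin{lemma}\label{lem:basis}
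For $0\le i<N$, the trace $\Tr(\kappa y^i)$ is a polynomial in $x$ of
degree less than $N$, and
\[
 \det\bigl([x^j]\Tr(\kappa y^i)\bigr)_{0\le i,j<N}=\Delta_N .
\]
\end{lemma}

\begin{proof}
The rational function $\Tr(\kappa y^i)$ is $O(x^{-2/3})$ at $0$, is
$O(\epsilon^{-1})$ at $27/4$, and is regular at the other finite points.
It is therefore a polynomial, and \eqref{eq:growth} bounds its degree.

Put $k=m+i$. The root $y_1$ contributes only negative powers of $x$,
and $y_2$, $y_3$ contribute equally to integer powers. By
\eqref{eq:curve} and \eqref{eq:res},
\[
 [x^j]\Tr(\kappa y^i)
 =[y^{-1}]\frac{y^{k+j-1}(2y+1)^{1-\eta}}{(y-1)^{3j+r+1}}
 =\frac{(3k-r)^{1-\eta}\,(k+j-1)!}{(3j+r)!\,(N+i-2j)!}.
\]
Here we used $[y^{-1}]\,y^a/(y-1)^{b+1}=\binom ab$, and $1/a!=0$ for
$a<0$.

The remaining determinant is of a standard Vandermonde type; compare
\cite[Lemma~3]{Kr}. With $(a)_i=a(a+1)\cdots(a+i-1)$ we have
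\[
 \frac{(m+i+j-1)!}{(N+i-2j)!}=\frac{(m+j-1)!}{(2N-1-2j)!}\,\pi_i(j),
 \qquad \pi_i(X)=(m+X)_i\,(N+i+1-2X)_{N-1-i}.
\]
Each $\pi_i$ has degree $N-1$, so $\det(\pi_i(X_j))$ is a constant times
$\prod_{i<j}(X_j-X_i)$. For $X_j=-m-j$ the matrix is triangular, with
diagonal entries $(-1)^i\,i!\,(N+2m+3i+1)_{N-1-i}$. Passing from these
points to $X_j=j$ multiplies the Vandermonde product by
$(-1)^{\binom N2}$. Thus
\[
 \det(\pi_i(j))_{0\le i,j<N}
 =\prod_{i=0}^{N-1}\frac{i!\,(4N+2i+2d-1)!}{(3N+3i+2d)!}.
\]
Collecting the factors gives \eqref{eq:Delta}. For $\eta=0$, note that
$3k-r=3N+3i+2d$.
\end{proof}

\subsection{The form in the new basis}
The next lemma is the key step.

\begin{lemma}\label{lem:key}
Let $F=\kappa f$ and $G=\kappa h$, where $f,h\in\C[y]$ have degree less
than $N$. Then
\[
 \langle\Tr F,\Tr G\rangle=\frac1{2\pi}\int_0^4
 (f\dot h-\dot fh)(t)\,\ell(t)\,t^{2N+d+\frac12}(4-t)^{\eta+\frac12}\,dt .
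\]
\end{lemma}

\begin{proof}
For $\{i,j,k\}=\{1,2,3\}$, put
\[
 w_i=F_iG_i'-F_i'G_i,\qquad
 \tilde w_i=F_jG_k'-F_j'G_k+F_kG_j'-F_k'G_j .
\]
Then $\langle\Tr F,\Tr G\rangle=[x^{-1}]S_1\sum_i(w_i+\tilde w_i)$.
Comparing the coefficients of each $w_i$ and $\tilde w_i$ shows that
\begin{equation}\label{eq:split}
 S_1\sum_i(w_i+\tilde w_i)
 =\tfrac12\bigl((S_1-S_3)w_2+(S_1-S_2)w_3\bigr)+R+E,
\end{equation}
where
\begin{align*}
 R&=\sum_i\bigl(S_i\tilde w_i+\tfrac12(\Tr S-S_i)w_i\bigr),\\
 E&=\bigl(S_1-\tfrac12(S_2+S_3)\bigr)w_1
     +(S_1-S_2)\tilde w_2+(S_1-S_3)\tilde w_3 .
\end{align*}
We claim that neither $R$ nor $E$ contributes to the coefficient of
$x^{-1}$.

At infinity $S_i=O(x^d)$ for each $i$. Every term of $E$ contains
$F_1$, $G_1$ or a derivative of one of them. So \eqref{eq:growth} gives
$E=O(x^{-3/2})$.

The expression $R$ is symmetric in the roots, so $R\in\C(x)$. Its only
possible finite poles are $0$ and $27/4$. It is also bilinear and
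alternating in $(F,G)$. To study one of these two points, we may
therefore exchange $F$ and $G$, and subtract a constant multiple of $F$
from $G$.

At $x=0$ we may thus assume that $G$ has a pole of order at most $r-1$
at $y=1$. Then $F_i=O(x^{-r/3})$ and $G_i=O(x^{-(r-1)/3})$. Moreover
$S_i=O(x^{2r/3})$; for $r=1$ this uses $\alpha=0$. Hence
$R=O(x^{-2/3})$, and $R$ is regular at $0$.

At $x=27/4$ we may assume that $G$ is regular at $y=-1/2$, so that
$G_i=O(1)$ and $G_i'=O(\epsilon^{-1})$. We also have
$S_i=O(\epsilon^{2\eta})$, $F_i=O(\epsilon^{-\eta})$ and
$F_i'=O(\epsilon^{-1-2\eta})$. Hence $R=O(\epsilon^{-1})$, and $R$ is
regular here too. So $R$ is a polynomial, and the claim follows.

The two remaining terms of \eqref{eq:split} are exchanged by
$x^{1/2}\mapsto-x^{1/2}$. By \eqref{eq:res}, with $y=y_2$,
\begin{equation}\label{eq:main}
 \langle\Tr F,\Tr G\rangle=[x^{-1}](S_1-S_3)w_2
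 =\tfrac12[y^{-1}](S_1-S_3)\,\kappa^2\,(f\dot h-\dot fh).
\end{equation}
Since $y_1+y_3=3-y$, $y_1y_3=1/y$ and $y_1-y_3\sim y$, we have
$y_1-y_3=(y-1)(1-4/y)^{1/2}$. Therefore
\[
 S_1-S_3=-x^{r-1}(27-4x)^\eta\,(y-1)(1-4/y)^{1/2}\,
 \bigl(\alpha+\beta(y-1)\bigr).
\]
Using \eqref{eq:curve}, we find that the powers of $y-1$ and $2y+1$
cancel against $\kappa^2$:
\[
 (S_1-S_3)\kappa^2
 =(-1)^{\eta+1}\ell(y)\,y^{2N+d+\eta+1}(1-4/y)^{\eta+\frac12}.
\]
Finally, for integers $j\ge\eta$ the beta integral gives
\[
 [y^{-1}]\,y^j(1-4/y)^{\eta+\frac12}
 =(-4)^{j+1}\binom{\eta+\frac12}{j+1}
 =\frac{(-1)^{\eta+1}}{\pi}\int_0^4t^{j-\eta-\frac12}(4-t)^{\eta+\frac12}\,dt .
\]
Substitution in \eqref{eq:main} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cubic}]
Take $N=2n$, and consider the matrix
$\bigl(\langle\Tr\kappa y^i,\Tr\kappa y^j\rangle\bigr)_{0\le i,j<N}$.
By Lemma~\ref{lem:basis} and the rule $\Pf(CKC^{\mathsf T})=\det C\,\Pf K$,
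its Pfaffian is the left-hand side of \eqref{eq:cubic}. By
Lemma~\ref{lem:key} and \eqref{eq:Bruijn}, it is the right-hand side.
\end{proof}

\section{Hankel Pfaffians for the Gessel--Xin sequences}\label{sec:GX}
We now evaluate the integrals of Theorem~\ref{th:cubic}.

\subsection{Definitions and main results}
By \cite[Section~3]{GX}, the sequences defined by \eqref{eq:five} are
\begin{gather*}
 a^{(1)}_k=\frac{(3k)!}{k!\,(2k+1)!},\qquad
 a^{(2)}_k=\frac{(3k+1)!}{(k+1)!\,(2k+1)!},\qquad
 a^{(3)}_k=\frac{2\,(3k)!}{(k+1)!\,(2k)!},\\
 a^{(4)}_k=\frac{2\,(3k)!}{(k+1)!\,(2k+1)!},\qquad
 a^{(5)}_k=\frac{(9k+5)\,(3k)!}{(k+1)!\,(2k+1)!}.
\end{gather*}
These are the five sequences of \cite[Conjecture~8.1]{IZ}. They all lie
in the span of $a^{(3)}$ and $a^{(4)}$:
\[
 4a^{(1)}=a^{(3)}+a^{(4)},\qquad
 4a^{(2)}=3a^{(3)}-a^{(4)},\qquad
 4a^{(5)}=9a^{(3)}+a^{(4)} .
\]
Put $T_n^{(r,\eta)}=\prod_{k=0}^{n-1}\rho_k^{(r,\eta)}$, where
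\begin{align*}
 \rho_k^{(2,0)}&=\frac{(3k+2)\,(12k+6)!\,(4k+1)!}{2\,(8k+2)!\,(8k+5)!},&
 \rho_k^{(1,0)}&=\frac{(4k+1)\,(12k+10)!\,(4k+2)!}
                      {12(3k+2)(12k+5)\,(8k+3)!\,(8k+7)!},\\
 \rho_k^{(2,1)}&=\frac{(12k+11)\,(12k+9)!\,(4k+2)!}{2\,(8k+4)!\,(8k+7)!},&
 \rho_k^{(1,1)}&=\frac{2(2k+1)\,(12k+13)!\,(4k+3)!}
                      {3(3k+2)(12k+11)\,(8k+5)!\,(8k+9)!}.
\end{align*}
We abbreviate $T_n=T_n^{(2,0)}$. This is the right-hand side of
\eqref{eq:ITZ}.

\begin{theorem}\label{th:master}
For $n\ge1$, $\eta\in\{0,1\}$ and all $u,v\in\C$,
\begin{align}
 P_n\bigl(L^\eta(ua^{(3)}+va^{(4)});2\bigr)
 &=\frac{4^n\,T_n^{(2,\eta)}}{\binom{4n+\eta+1/2}{n}}
 \sum_{k=0}^n\binom{3n+\frac{2\eta+3}4}{k}
 \binom{n+\frac{2\eta-1}4}{n-k}u^kv^{n-k},\label{eq:master2}\\
 P_n\bigl(L^\eta a^{(2)};1\bigr)&=T_n^{(1,\eta)}.\label{eq:master1}
\end{align}
\end{theorem}

The sum in \eqref{eq:master2} is a Jacobi polynomial in homogeneous
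form. It is a single term if $uv=0$. If $u=v$, the Chu--Vandermonde
identity evaluates it as $\binom{4n+\eta+1/2}{n}u^n$. Together with
\eqref{eq:master1} this gives eight product formulas. The four with
$\eta=0$ are the first four identities of \cite[Conjecture~8.1]{IZ}.

\begin{corollary}\label{cor:conj}
Identity \eqref{eq:ITZ} holds for all $n\ge1$. Moreover, with indices
$1\le i,j\le2n$,
\begin{align}
 \Pf\bigl((j-i)a^{(2)}_{i+j-2}\bigr)
 &=12^{-n}\prod_{k=0}^{n-1}
 \frac{(12k+10)!\,(4k+2)!\,(4k+1)}{(8k+3)!\,(8k+7)!\,(3k+2)(12k+5)},
 \label{eq:c2}\\
 \Pf\bigl((j-i)a^{(3)}_{i+j-1}\bigr)
 &=\Bigl(\frac43\Bigr)^n\prod_{k=0}^{n-1}
 \frac{(12k+15)!\,(4k+5)!\,(2k+1)}{(8k+8)!\,(8k+11)!\,(12k+13)},
 \label{eq:c3}\\
 \Pf\bigl((j-i)a^{(4)}_{i+j-1}\bigr)
 &=\Bigl(\frac23\Bigr)^n(6n+1)!\prod_{k=0}^{n-1}
 \frac{(12k+6)!\,(4k+5)!\,(4k+3)}{(8k+5)!\,(8k+10)!\,(k+1)(3k+1)}.
 \label{eq:c4}
\end{align}
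\end{corollary}

The other four products are $P_n(La^{(1)};2)=T_n^{(2,1)}$,
$P_n(La^{(2)};1)=T_n^{(1,1)}$, and
\[
 P_n(La^{(3)};2)=4^nT_n^{(2,1)}\frac{\binom{3n+5/4}{n}}{\binom{4n+3/2}{n}},
 \qquad
 P_n(La^{(4)};2)=4^nT_n^{(2,1)}\frac{\binom{n+1/4}{n}}{\binom{4n+3/2}{n}} .
\]
The values in Table~\ref{tab:values} can be checked directly from
\begin{equation}\label{eq:small}
 P_1(c;r)=c_r,\qquad P_2(c;r)=c_rc_{r+4}-4c_{r+1}c_{r+3}+3c_{r+2}^2 .
\end{equation}

\begin{table}[htb]
\centering
\begin{tabular}{c|cccc|cccc}
\hline
$c$&$a^{(1)}$&$a^{(2)}$&$a^{(3)}$&$a^{(4)}$
   &$La^{(1)}$&$La^{(2)}$&$La^{(3)}$&$La^{(4)}$\\
$r$&2&1&2&2&2&1&2&2\\
\hline
$P_1(c;r)$&3&2&10&2&33&26&102&30\\
$P_2(c;r)$&255&152&2484&84&22287&15960&200100&12420\\
\hline
\end{tabular}
\caption{First values of the eight products}\label{tab:values}
\end{table}

The fifth identity of \cite[Conjecture~8.1]{IZ} asserts that
$P_n(a^{(5)};1)$ equals
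\[
 H_n=3^{-n}\prod_{k=0}^{n-1}
 \frac{(6k+6)!\,(2k)!}{(4k+1)!\,(4k+4)!\,(3k+2)} .
\]

\begin{prop}\label{prop:fifth}
There is no $r\ge0$ such that $P_n(a^{(5)};r)=H_n$ for all $n$. Instead,
$H_n=\det(a^{(5)}_{i+j})_{0\le i,j<n}$, while
\begin{equation}\label{eq:c5}
 \Pf\bigl((j-i)a^{(5)}_{i+j-1}\bigr)_{1\le i,j\le2n}
 =\frac{T_n}{\binom{4n+1/2}{n}}
 \sum_{k=0}^n\binom{3n+\frac34}{k}\binom{n-\frac14}{n-k}9^k .
\end{equation}
\end{prop}

The determinant here is due to Gessel and Xin \cite[Section~3]{GX}, who
also identified it with Kuperberg's number
$A^{(2)}_{UU}(4n;1,1,1)$ from \cite{Ku}. This accounts for the appearance of
that number in the remark following \cite[Conjecture~8.1]{IZ}.

\subsection{Proof of Theorem~\ref{th:master}}
Let $Z_n$ be the right-hand side of \eqref{eq:cubic} with $\ell$
replaced by $1$, and put $Z_0=\Delta_0=1$.

\begin{lemma}\label{lem:product}
We have $Z_n/\Delta_{2n}=T_n^{(r,\eta)}$.
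\end{lemma}

\begin{proof}
Put $b=d+\eta$. Rescale $t_i$ by $4$, and apply \eqref{eq:Selberg} with
$\sigma=4n+d+\frac32$ and $\tau=\eta+\frac32$. Since
$\Gamma(j+\frac12)=\sqrt\pi\,(2j)!/(4^jj!)$, the powers of $\pi$ and $4$
cancel, and
\[
 Z_n=2^{-n}\prod_{k=0}^{n-1}
 \frac{(8n+4k+2d+2)!\,(4k+2\eta+2)!\,(2k+1)!}
      {(4n+2k+d+1)!\,(2k+\eta+1)!\,(6n+2k+b)!}.
\]
The quotient of consecutive terms telescopes to
\begin{align*}
 \frac{Z_{n+1}}{Z_n}
 &=\frac{(4n+2\eta+2)!\,(2n+1)!\,(4n+d+1)!\,(4n+d+3)!}
        {2\,(2n+\eta+1)!\,(8n+2d+2)!\,(8n+2d+6)!}\\
 &\quad\times\prod_{j=0}^2\frac{(12n+2d+4j+2)!\,(6n+b+2j)!}{(6n+d+2j+1)!}
 \prod_{j=0}^3\frac1{(8n+b+2j)!}.
\end{align*}
In the same way \eqref{eq:Delta} gives, with $e=2r+3\eta-1$,
\[
 \frac{\Delta_{N+1}}{\Delta_N}=
 \frac{N!\,(2N+d-1)!\,(2N+d)!\,(3N+e)!\,\prod_{j=0}^2(6N+2d+2j-1)!}
 {(2N+1)!\,(3N+r)!\,(N+d-1)!\,(4N+2d-1)!\,(4N+2d+1)!\,(6N+e)!\,(6N+e+3)!}.
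\]
In the four cases this simplifies as follows:
\[
\renewcommand{\arraystretch}{2.2}
\begin{array}{c|cc}
 &\eta=0&\eta=1\\ \hline
 r=1&\dfrac{(6N+5)\,(6N+3)!\,(2N)!}{(4N+1)!\,(4N+3)!}
    &\dfrac{3(3N+4)\,(6N+5)!\,(2N+2)!}{2\,(4N+3)!\,(4N+5)!}\\
 r=2&\dfrac{3(6N+7)\,(6N+5)!\,(2N+2)!}{(4N+3)!\,(4N+5)!}
    &\dfrac{3(3N+5)\,(6N+8)!\,(2N+3)!}{2\,(4N+5)!\,(4N+7)!}
\end{array}
\]
Divide $Z_{n+1}/Z_n$ by the entries for $N=2n$ and $N=2n+1$. For
$(r,\eta)=(1,0)$, $(2,0)$, $(1,1)$ and $(2,1)$ we obtain, respectively,
\begin{gather*}
 \frac{4(12n+10)\,(12n+7)!\,(4n+2)!\,(4n+4)!}{(12n+5)\,(4n)!\,(8n+4)!\,(8n+8)!},
 \qquad
 \frac{(8n+3)(8n+5)\,(12n+9)!\,(4n+3)!}{3(12n+7)\,(8n+6)!^{\,2}},\\
 \frac{2(2n+1)\,(12n+13)!\,(4n+3)!}{3(3n+2)(12n+11)\,(8n+5)!\,(8n+9)!},
 \qquad
 \frac{2(8n+5)(8n+7)\,(12n+12)!\,(4n+4)!}{3(6n+5)\,(8n+8)!^{\,2}}.
\end{gather*}
After cancelling proportional linear factors, each of these is
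$\rho_n^{(r,\eta)}$. The lemma follows by induction on $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:master}]
For $r=1$ and $\beta=1$, Theorem~\ref{th:cubic} and
Lemma~\ref{lem:product} give \eqref{eq:master1}.

For $r=2$ and $c=ua^{(3)}+va^{(4)}$ we have $\alpha=u+3v$ and
$\beta=u-v$, so that $\ell(4t)=4\bigl(v+(u-v)t\bigr)$. Put
\[
 A=3n+\tfrac{2\eta+3}{4},\qquad B=4n+\eta+\tfrac12 .
\]
With $\sigma,\tau$ as in the proof of Lemma~\ref{lem:product}, Aomoto's
factor \eqref{eq:Aomoto} is
\[
 \binom nk\prod_{j=1}^k\frac{A-j+1}{B-j+1}
 =\binom Ak\binom{B-k}{n-k}\Big/\binom Bn .
\]
Expanding $\prod_i\ell(4t_i)$ in elementary symmetric polynomials, we get
\[
 P_n(L^\eta c;2)=\frac{4^nT_n^{(2,\eta)}}{\binom Bn}
 \sum_{k=0}^n\binom Ak\binom{B-k}{n-k}(u-v)^kv^{n-k}.
\]
The last sum is the coefficient of $\zeta^n$ in the power series
\[
 (1+v\zeta)^B\Bigl(1+\frac{(u-v)\zeta}{1+v\zeta}\Bigr)^{A}
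 =(1+u\zeta)^A(1+v\zeta)^{B-A}.
\]
Since $B-A=n+\frac{2\eta-1}4$, this proves \eqref{eq:master2}.
\end{proof}

\subsection{The five conjectures}
\begin{proof}[Proof of Corollary~\ref{cor:conj}]
Take $\eta=0$. The choice $u=v=\frac14$ in \eqref{eq:master2} gives
\eqref{eq:ITZ}, and \eqref{eq:master1} is \eqref{eq:c2}. The choices
$(u,v)=(1,0)$ and $(0,1)$ show that the Pfaffians in \eqref{eq:c3} and
\eqref{eq:c4} are $T_n\lambda_n$ and $T_n\lambda_n^*$, where
\[
 \lambda_n=4^n\frac{\Gamma(3n+\frac74)\,\Gamma(3n+\frac32)}
                   {\Gamma(2n+\frac74)\,\Gamma(4n+\frac32)},\qquad
 \lambda_n^*=4^n\frac{\Gamma(n+\frac34)\,\Gamma(3n+\frac32)}
                     {\Gamma(\frac34)\,\Gamma(4n+\frac32)} .
\]
We have $\lambda_0=\lambda_0^*=1$ and
\begin{align*}
 \frac{\lambda_{k+1}}{\lambda_k}
 &=\frac{2(12k+7)(12k+11)(12k+15)(6k+3)(6k+5)(6k+7)}
        {(8k+3)(8k+5)(8k+7)^2(8k+9)(8k+11)},\\
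 \frac{\lambda_{k+1}^*}{\lambda_k^*}
 &=\frac{2(4k+3)(6k+3)(6k+5)(6k+7)}{(8k+3)(8k+5)(8k+7)(8k+9)} .
\end{align*}
On the other hand, divide the quotients of consecutive right-hand sides
of \eqref{eq:c3} and \eqref{eq:c4} by $\rho_k^{(2,0)}$. The results are
\[
 \frac{8(2k+1)\,(12k+7)_9\,(4k+2)_4}{3(3k+2)(12k+13)\,(8k+3)_6\,(8k+6)_6},
 \qquad
 \frac{4(4k+3)\,(6k+2)_6\,(4k+2)_4}{3(k+1)(3k+1)(3k+2)\,(8k+3)_8}.
\]
These reduce to the two preceding quotients.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fifth}]
The sequence $a^{(5)}=(5,7,23,96,451,2275,\dots)$ is increasing, and
$H_1=5$, $H_2=66$. By \eqref{eq:small}, equality at $n=1$ forces $r=0$.
But $P_2(a^{(5)};0)=1154$. (For the conjectured shift $r=1$, the first
two Pfaffians are $7$ and $2081$.)

Gessel and Xin \cite[Section~3]{GX} proved that
\[
 \det(a^{(5)}_{i+j})_{0\le i,j<n}=\prod_{k=0}^{n-1}
 5\,\frac{(\frac23)_k(\frac76)_k(\frac43)_k(\frac{11}6)_k}
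         {(\frac32)_{2k}(\frac52)_{2k}}\Bigl(\frac{27}4\Bigr)^{2k}.
\]
Both here and in $H_n$ (with one factor $1/3$ assigned to each $k$), the
factor for $k=0$ is $5$, and the $k$th factor divided by the previous
one is
\[
 \frac{9(3k-1)(3k+1)(6k+1)(6k+5)}{4(4k-1)(4k+1)^2(4k+3)} .
\]
So the two products agree. Finally, \eqref{eq:c5} is \eqref{eq:master2}
with $\eta=0$ and $(u,v)=(\frac94,\frac14)$.
\end{proof}

\section{Arbitrary shifts}\label{sec:shift}
In this section we allow every shift and every generating function in
the cubic field. A sequence is \emph{P-recursive} if, for large $n$, it
satisfies a nontrivial homogeneous linear recurrence whose coefficients
are polynomials in $n$.

\begin{theorem}\label{th:shift}
Suppose that $\sum_{k\ge0}c_kz^k$ is a rational function of $z$ and
$g(z)$, and let $r\ge0$. Then $P_n(c;r)/T_n$ is P-recursive.
\end{theorem}

The theorem covers every shift of the five sequences, and in particular
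the Pfaffian $P_n(a^{(5)};1)$ of the fifth conjecture. We prove it by
constructing a monic basis in which the form \eqref{eq:form} has a band
matrix. For classical weights, the orthogonal polynomials provide such
a basis \cite{AFNM}.

The first lemma is an instance of a classical cubic transformation of
the hypergeometric equation \cite{Go}. Let $J_M(y)$ be the monic
multiple of ${}_2F_1(-M,3M+1;2M+\frac32;y/4)$. Then
\[
 (-1)^MJ_M(0)=\frac{4^M(2M+\frac32)_M}{(3M+1)_M}
 =\frac{(6M+1)!\,(2M)!}{(4M)!\,(4M+1)!}=:h_M .
\]
Both $h_{M+1}/h_M$ and $T_M/(T_{M-1}h_{2M})$ are rational functions of
$M$.

\begin{lemma}\label{lem:tracezero}
For $M\ge0$, the polynomial $\phi^{(M)}=y^M(y-1)J_M(y)$ has trace zero.
\end{lemma}

\begin{proof}
Consider Riemann's equation in $x$ with exponents $\{\frac13,\frac23\}$
at $0$, $\{0,\frac12\}$ at $\frac{27}4$, and $\{M,-M-\frac12\}$ at
$\infty$. Pull it back by \eqref{eq:curve}, and divide the solutions by
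$y^M(y-1)$. The points $y=1$ and $y=-\frac12$ then have exponents
$\{0,1\}$ and no logarithms, so they are ordinary points. The exponents
at $y=0,4,\infty$ are $\{0,-2M-\frac12\}$, $\{0,\frac12\}$ and
$\{-M,3M+1\}$. This is the equation of $J_M$.

Hence each $\phi^{(M)}_i$ solves the equation in $x$, and so does the
polynomial $\Tr\phi^{(M)}$. That equation has no nonzero solution
holomorphic at $x=0$.
\end{proof}

For a function $f$ of $x$, put $\cD_f\psi=2f\psi'+f'\psi$. A derivative
has no term in $x^{-1}$, so \eqref{eq:form} can be written as
\begin{equation}\label{eq:parts}
 \langle p,q\rangle=[x^{-1}]\,p\,\cD_{S_1}q .
\end{equation}

Let $S\in\C(y)\setminus\C(x)$, and put $A=S-\frac13\Tr S$. The series
$A_1$ and $A_2-A_3$ are nonzero. The first has only integer powers of
$x$, and the second only half-odd powers. Thus $A_1,A_2,A_3$ span a
two-dimensional space $V$ over $\C$. Since $V$ is stable under
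permutations of the roots, it is the solution space of an equation
\[
 f''=\theta f'+\theta_0f,\qquad\theta,\theta_0\in\C(x).
\]
Here $\theta$ is the logarithmic derivative of a Wronskian, so
$\theta=O(1/x)$ at infinity. Put
\[
 \cE_f\psi=2f\psi'-f'\psi+2\theta f\psi,\qquad
 \cN=2\cD_{A_1}\cE_{A_1}+\cD_{A_2}\cE_{A_3}.
\]

\begin{lemma}\label{lem:operator}
Let $\psi\in\C(y)$ have trace zero, and define $q,s\in\C(x)$ by
$q=\sum_i\cE_{A_i}\psi_i$ and $s=\sum_i\cD_{A_i}\cE_{A_i}\psi_i$. Then
$\cD_{A_1}q+s=\cN\psi_1$.
\end{lemma}

\begin{proof}
For $f,h\in V$, the equation for $h$ gives
\[
 \cD_f\cE_h\psi=4fh\,\psi''+\bigl(2(fh)'+4\theta fh\bigr)\psi'
 +\bigl(2\theta(fh)'+(4\theta'-2\theta_0)fh-f'h'\bigr)\psi .
\]
This is symmetric in $f$ and $h$. As $A_1+A_2+A_3=0$, we obtain
\[
 \cD_{A_1}q+s=\sum_i\cD_{A_1+A_i}\cE_{A_i}\psi_i
 =2\cD_{A_1}\cE_{A_1}\psi_1-\cD_{A_2}\cE_{A_3}(\psi_2+\psi_3)
 =\cN\psi_1 .\qedhere
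\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:shift}]
Choose $S\in\C(y)$ with $S_1=x^{r-1}\sum_kc_kx^{-k}$. Then $P_n(c;r)$ is
the Pfaffian of \eqref{eq:form} on the polynomials of degree less than
$2n$. If $S\in\C(x)$, all multiples of the square of its denominator lie
in the kernel of the form, and $P_n(c;r)=0$ for large $n$. So assume
$S\notin\C(x)$.

\smallskip\noindent\emph{Step 1: the basis.}
Apply Lemma~\ref{lem:operator} to $\psi=\Theta(x)\phi^{(M)}$, where
$\Theta$ is a nonzero polynomial, and write $q^{(M)},s^{(M)}$ for the
resulting functions. The $\phi_i^{(M)}$ are bounded near every finite
point, and the operators do not depend on $M$. We may therefore fix
$\Theta$, vanishing to high order at the branch points and at the poles
of the coefficients of the operators, so that $q^{(M)}$, $s^{(M)}$ and
$\cD_{\Tr S}\,q^{(M)}$ are polynomials for every $M$. By
\eqref{eq:parts} and Lemma~\ref{lem:operator},
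\begin{equation}\label{eq:pair}
 \langle p,q^{(M)}\rangle=[x^{-1}]\,p\,\cN\psi_1\qquad(p\in\C[x]).
\end{equation}

Let $\cU$ be the set of families $\sum_{j\ge0}u_j(M)x^{-j/2}$ such that,
for each fixed $j$, $u_j(M)$ agrees with a rational function of $M$ for
large $M$. It is a ring, it is stable under $x\,d/dx$, and it contains
the $M$th power of any fixed series with constant term $1$. For fixed
$j$, the coefficients of $y^{M-j}$ in $J_M$ and of $y^j$ in $J_M/J_M(0)$
are rational in $M$. Hence
\[
 \phi_1^{(M)}\in h_Mx^{-M}\cU,\qquad
 \phi_2^{(M)}-\phi_3^{(M)}\in x^{M+1/2}\cU,
\]
and the second series has leading coefficient $2$.

Since $A$ and $\psi$ have trace zero,
\[
 q^{(M)}=\tfrac12\cE_{A_2-A_3}(\psi_2-\psi_3)+\tfrac32\cE_{A_1}\psi_1 .
\]
For a fixed integer $\nu$, the first term lies in $x^{M+\nu}\cU$, and
its coefficient of $x^{M+\nu}$ is a polynomial of degree exactly one in
$M$. The second term is $O(x^{-M+\mathrm{const}})$. So, for large $M$,
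the polynomial $q^{(M)}$ has degree $M+\nu$, and these polynomials form
a family in $x^{M+\nu}\cU$. For large $j$, let $b_j$ be the monic
multiple of $q^{(j-\nu)}$. For the remaining $j$, let $b_j=x^j$.

\smallskip\noindent\emph{Step 2: the band matrix.}
Put $K_{ij}=\langle b_i,b_j\rangle$. The $b_j$ are monic of degree $j$,
so $P_n(c;r)=\Pf(K_{ij})_{0\le i,j<2n}$. We have
$\cN\psi_1\in h_Mx^{-M+\mathrm{const}}\cU$. By \eqref{eq:pair}, there is
therefore an integer $w\ge1$ such that, for large $j$,
\begin{equation}\label{eq:band}
 K_{j-k,j}=0\quad(k>w),\qquad
 K_{j-k,j}/h_j\ \text{ is rational in $j$}\quad(1\le k\le w).
\end{equation}

\smallskip\noindent\emph{Step 3: the recurrence.}
Let $I\subseteq\{1,\dots,w\}$, and let $N$ be large with $N-|I|=2m$
even. Define $\Pi_N(I)$ to be the Pfaffian of the principal submatrix of
$K$ on
\[
 \{0,\dots,N-1\}\setminus\{N-i: i\in I\},
\]
divided by $T_m$. Put $I^-=\{i-1:i\in I,\ i>1\}$. If $1\in I$, then
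$\Pi_N(I)=\Pi_{N-1}(I^-)$. Otherwise, expansion along the last column
gives
\[
 \Pi_N(I)=\sum_{k\in\{1,\dots,w\}\setminus I^-}
 \pm K_{N-1-k,N-1}\,\frac{T_{m-1}}{T_m}\,\Pi_{N-1}(I^-\cup\{k\}),
\]
with signs depending only on $I$ and $k$. The coefficients are rational
in $N$, by \eqref{eq:band} and the properties of $h_M$.

Thus the vector $(\Pi_{2n}(I))_{|I|\text{ even}}$, which has $2^{w-1}$
entries, satisfies a first-order linear system over $\C(n)$. Any
$2^{w-1}+1$ consecutive shifts of $\Pi_{2n}(\emptyset)=P_n(c;r)/T_n$ are
linear forms in this vector over $\C(n)$. They are therefore linearly
dependent, which gives the required recurrence.
\end{proof}

\section{Open problems}\label{sec:open}
Theorem~\ref{th:shift} produces a recurrence, but not a closed form. We
do not know a simple expression for $P_n(a^{(5)};1)$. Nor do we know
whether Table~\ref{tab:values} exhausts the product formulas of this
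kind.

The Narayana evaluations of \cite{IZ} hold for hyperpfaffians of every
even order, whereas ours are for ordinary Pfaffians. The decomposition
\eqref{eq:split} depends on the form being bilinear, and we have no
analogue for order four or higher.

Finally, the transformation constant $\Delta_N$ for $(r,\eta)=(1,0)$
has the same consecutive quotients as $H_N$, so it equals
$A^{(2)}_{UU}(4N;1,1,1)$. It would be interesting to find a
combinatorial proof of Theorem~\ref{th:cubic} which explains this.

\end{document}
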